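\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}

\def\R{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ques}{Question}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Unfolding cubes: floors, walls, ceilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DeSplinter, Devadoss, Readyhough, and Wimberly that no ridge unfolding of the $n$-cube overlaps itself. It is a single induction, based on the fact that the walls of a room unfold into a slab. The argument applies without change to rectangular boxes.
\end{abstract}

\maketitle
\baselineskip=16pt

\section{Introduction}

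Five centuries ago, Albrecht D\"urer drew polyhedra slit along their edges and spread out on the page. Such a drawing, in one piece and free of overlap, is now called a \emph{net}. Shephard \cite{sh} asked in 1975 whether each convex polyhedron has one. For very symmetric shapes, one may hope that overlap never occurs, however the cuts are chosen, and Horiyama and Shoji \cite{hosh} confirmed this for the Platonic solids.

The same hope makes sense for a polytope of dimension $n$. Its boundary is made of \emph{facets}, of dimension $n-1$, which meet along \emph{ridges}, of dimension $n-2$. A \emph{ridge unfolding} cuts some of the ridges and flattens the boundary, still in one piece, into $\R^{n-1}$.

In 2020, DeSplinter, Devadoss, Readyhough, and Wimberly \cite{ddrw} proved that for the $n$-cube the result is always a net. They encode a roll of the cube as a permutation of the nodes of the Roberts graph, equip that graph with a coordinate system, and use it to map the unfolding to a lattice. By following the visited facets through successive rolls, they show that no path of facets moves in two opposite directions. We know of no other proof for all $n$.

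The proof given here needs no rolls, coordinate system, or lattice. We show directly that the hyperplane through an uncut ridge is never crossed a second time. Separation by this hyperplane is not a new idea. It is derived from the rolling argument in \cite[Section 3]{ddrw} in order to measure bounding boxes, and Devadoss and Harvey \cite{dh} establish it for the regular simplex by a matrix computation. That the sides of a right prism flatten to a straight band is also familiar, for instance from the unfolding of orthogonal polyhedra \cite{bddl}. Our contribution is the induction that obtains the first fact from the second.

Section~\ref{s:walls} contains the whole proof. Section~\ref{s:boxes} records two further consequences: the unfolded facets touch only where the uncut ridges force them to, and the cube may be replaced by any box.

\section{Walls and Hinges} \label{s:walls}
\subsection{}

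Let $n \geq 2$. In a ridge unfolding of the $n$-cube, we call the uncut ridges \emph{hinges}. They are the edges of a tree whose nodes are all the facets. Each facet is placed isometrically in $\R^{n-1}$, so that two facets joined by a hinge agree along it and lie on opposite sides of the hyperplane it spans. The unfolding is a \emph{net} if the placed facets have pairwise disjoint interiors. We use the same name for a facet and its placed copy, and a \emph{side} of a hyperplane always means a closed half-space.

\begin{defn}
A \emph{chain} is a path in the tree, that is, a sequence $F_0, \dots, F_k$ of distinct facets, each hinged to the next, with $k \geq 1$.
\end{defn}

\subsection{}

Stand the cube on one of its facets and think of it as a room. That facet is the \emph{floor}, the opposite facet is the \emph{ceiling}, and all the others are \emph{walls}. Each wall is a right prism, with a bottom ridge on the floor and a top ridge on the ceiling.

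\begin{lem} \label{l:hinge}
Let $F_0, \dots, F_k$ be a chain, and let $H \subset \R^{n-1}$ be the hyperplane spanned by its first hinge. Then $F_0$ lies on one side of $H$, and $F_1, \dots, F_k$ all lie on the other.
\end{lem}

\begin{proof}
We use induction on $k$. Take $F_0$ as the floor. An unfolded wall lies in the slab between the hyperplanes spanned by its bottom and top ridges. Any one vertical edge of the wall determines these two hyperplanes, since they are perpendicular to it at its endpoints. Two walls joined by a hinge share a vertical edge, so they have the same bottom hyperplane and the same top hyperplane.

Now $F_1$ is a wall with bottom hyperplane $H$. Let $H'$ be its top hyperplane, and regard $H'$ as above $H$, so that $F_0$ is below $H$. The chain never returns to the floor. From $F_1$ on, it therefore runs through walls, all lying between $H$ and $H'$, until it ends or reaches the ceiling.

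If it never reaches the ceiling, as when $k=1$, we are done. Otherwise the ceiling is some $F_j$ with $j \geq 2$. It is hinged to the top ridge of the wall $F_{j-1}$, which spans $H'$, and $F_{j-1}$ is below $H'$. By induction, applied to the shorter chain $F_{j-1}, \dots, F_k$, the remaining facets $F_j, \dots, F_k$ lie above $H'$, and hence above $H$.
\end{proof}

\begin{exmp}
Figure~\ref{f:stairs} shows the chain on the 3-cube that visits the bottom, front, right, top, back, and left faces in turn. The walls $F_1$ and $F_2$ lie in the shaded slab, which the chain leaves by entering the ceiling $F_3$. The induction then stands the cube on $F_2$, making $F_3$ and $F_4$ walls and $F_5$ the new ceiling.
\end{exmp}

\begin{figure}[h]
\begin{tikzpicture}[scale=.9]
\fill[gray!20] (-1.5,0) rectangle (4.5,1);
\foreach \x/\y/\i in {0/-1/0, 0/0/1, 1/0/2, 1/1/3, 2/1/4, 2/2/5}{
  \draw (\x,\y) rectangle ++(1,1);
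  \node at (\x+.5,\y+.5) {$F_{\i}$};
}
\draw[dashed] (-1.5,0) -- (4.5,0) node[right] {$H$};
\draw[dashed] (-1.5,1) -- (4.5,1) node[right] {$H'$};
\draw[line width=2pt] (0,0) -- (1,0) (1,1) -- (2,1);
\end{tikzpicture}
\caption{A chain on the 3-cube, with the hinges spanning $H$ and $H'$ in bold.}
\label{f:stairs}
\end{figure}

\begin{thm} \label{t:net}
In every dimension $n \geq 2$, all ridge unfoldings of the $n$-cube are nets.
\end{thm}

\begin{proof}
Any two facets are the ends of a chain. By Lemma~\ref{l:hinge}, they lie on opposite sides of a hyperplane, so their interiors are disjoint.
\end{proof}

\section{Contacts and Boxes} \label{s:boxes}
\subsection{}

A stricter notion of net also restricts contact between the boundaries of facets. It asks that the cut surface, formed by gluing the facets along the hinges only, be embedded in $\R^{n-1}$. This follows from the same lemma.

\begin{prop} \label{p:embed}
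In a ridge unfolding of the $n$-cube, a point common to two facets lies on every hinge of the chain between them. Thus the cut surface is embedded.
\end{prop}

\begin{proof}
Let $F_0, \dots, F_k$ be the chain, and let $p \in \R^{n-1}$ lie in both $F_0$ and $F_k$. Lemma~\ref{l:hinge} forces $p$ into $F_0 \cap H$, which is the first hinge, and so into $F_1$. Repeating with $F_1, \dots, F_k$, and so on, puts $p$ on every hinge. The points of $F_0$ and $F_k$ placed at $p$ are therefore already glued together in the cut surface.
\end{proof}

In particular, two unfolded facets share a whole ridge only if they are hinged. Otherwise their intersection lies in two different ridges of $F_1$, and has dimension at most $n-3$.

\subsection{}

Nothing above requires the edges of the cube to have equal length.

\begin{thm}
For any $a_1, \dots, a_n > 0$, all ridge unfoldings of the box $[0,a_1] \times \dots \times [0,a_n]$ are nets, with the cut surface embedded.
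\end{thm}

\begin{proof}
Whichever facet is the floor, the walls are right prisms reaching from floor to ceiling, and adjacent walls share a vertical edge. This is all that Lemma~\ref{l:hinge} uses, so its proof and those of Theorem~\ref{t:net} and Proposition~\ref{p:embed} apply word for word.
\end{proof}

\begin{rem}
For the cube, Lemma~\ref{l:hinge} also recovers the key lemma of \cite{ddrw}, that a chain never steps in two opposite directions. If it did, some step along that axis would be reversed by the very next step along the same axis. The chain would then cross back over the hyperplane of a hinge.
\end{rem}

\section{Conclusion}

It is now known exactly which regular polytopes have only nets as their ridge unfoldings. In dimensions four and higher, they are the cubes \cite{ddrw}, together with the simplices and the 4-orthoplex \cite{dh}. The higher orthoplexes fail \cite{dh}, as do the 24-cell, 120-cell, and 600-cell \cite{dhr}. Both infinite families that succeed satisfy the conclusion of Lemma~\ref{l:hinge}. Since a cube is a product of 1-simplices, this suggests a common generalization, which we leave open.

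\begin{ques}
Does Lemma~\ref{l:hinge} hold for every Cartesian product of regular simplices?
\end{ques}

\end{document}
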